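\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HS}{\mathsf{HS}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\ddx}{\dot{x}}
\newcommand{\low}{N_{\mathrm{low}}}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathbin{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
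\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}

\title[Hartogs--Lindenbaum spectra]{Which classes of pairs of cardinals are Hartogs--Lindenbaum spectra?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Axiom of choice, symmetric extension, Easton product, Hartogs number, Lindenbaum number.}
\subjclass[2020]{Primary 03E25; Secondary 03E35}

\begin{document}

\begin{abstract}
The class of pairs $\tup{\aleph(X),\aleph^*(X)}$, for infinite $X$, is closed under four rules provable in $\ZF$. Over a model of $\GCH$, we show that every class obeying these rules agrees, up to any prescribed cardinal, with the class of pairs realised in a cofinality-preserving symmetric extension. If the class also contains $\tup{\omega,\theta^+}$ for arbitrarily large regular $\theta$, and satisfies a condition at inaccessible cardinals, then it can be realised exactly.
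\end{abstract}

\maketitle

\section{Introduction}

Without the Axiom of Choice, injections and surjections may disagree about the size of a set. A set with no countably infinite subset, for instance, can have a partition into $\aleph_{17}$ parts. One such set produces others, through its subsets, products and power set, so the disagreements found in a single universe are not independent of each other. The subject of this paper is how they depend on each other.

\begin{defn}
For an infinite set $X$, the \emph{Hartogs number} $\aleph(X)$ is the first ordinal that does not inject into $X$, and the \emph{Lindenbaum number} $\aleph^*(X)$ is the first non-zero ordinal that is not an image of $X$. The \emph{spectrum} of a model $\calM$ of $\ZF$ is the class
\[
\Spec(\calM)=\{\tup{\aleph(X),\aleph^*(X)}\mid X\text{ is infinite}\}^{\calM}.
\]
\end{defn}

By a \emph{pair} we shall mean a pair $\tup{\lambda,\kappa}$ of infinite cardinals with $\lambda\leq\kappa$. Every spectrum is a class of pairs. By a theorem of Pincus (see \cite{pelc}), it lies on the diagonal exactly when choice holds for well-ordered families. At the other extreme, Karagila and Ryan-Smith \cite{krs} built a model whose spectrum contains every pair, and asked what limitations there are on spectra in general \cite[Question~5.1]{krs}.

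The closest subsequent work is Ryan-Smith's. In \cite{rs24} the spectra of set-sized symmetric extensions are shown to be rigid above some cardinal, with only bounds given for the part below it. In \cite{rs25} these results are sharpened, and the classes
\begin{equation}\label{eq:narrow}
\{\tup{\chi^+,\chi^+}\mid\chi\geq\omega\}\cup\{\tup{\chi,\chi^+}\mid\cf(\chi)\in C\}
\end{equation}
are realised as spectra over a model of $\GCH$. Here $C$ is any class of regular cardinals that contains each inaccessible in which it is unbounded. We shall determine the bounded part of the spectrum completely, for cofinality-preserving extensions of a model of $\GCH$, and shall prescribe entire spectra in which the two co-ordinates are arbitrarily far apart.

\begin{defn}
A class $S$ of pairs is \emph{closed} if the following hold for all infinite cardinals $\chi$.
\begin{enumerate}
\item[(S1)] $\tup{\chi^+,\chi^+}\in S$.
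\item[(S2)] If $\tup{\lambda,\kappa},\tup{\lambda',\kappa'}\in S$, then $\tup{\max(\lambda,\lambda'),\max(\kappa,\kappa')}\in S$.
\item[(S3)] If $\tup{\lambda,\kappa}\in S$ and $\lambda\leq\cf(\chi)<\kappa$, then $\tup{\chi,\max(\kappa,\chi^+)}\in S$.
\item[(S4)] If $\tup{\omega,\omega}\in S$, then $\tup{\omega,\omega_1}\in S$.
\end{enumerate}
It is \emph{ample} if there is a proper class $\Theta$ of regular cardinals such that $\tup{\omega,\theta^+}\in S$ for all $\theta\in\Theta$, and $\tup{\delta,\delta^+}\in S$ whenever $\delta=\sup(\Theta\cap\delta)$ is regular. We write $S\res\Omega$ for $\{\tup{\lambda,\kappa}\in S\mid\kappa<\Omega\}$.
\end{defn}

The class $\Theta$ may be as sparse as we like, and the clause about $\delta$ is vacuous if there are no weakly inaccessible cardinals.

\begin{mainthm}
$\ZF$ proves that the spectrum is closed. Conversely, let $V\vDash\ZFC+\GCH$ and let $S$ be a closed class of pairs in $V$.
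\begin{enumerate}
\item If $S$ is ample, then $V$ has a class symmetric extension $\calM\vDash\ZF$, with the same cofinalities, such that $\Spec(\calM)=S$.
\item For every cardinal $\Omega$, whether or not $S$ is ample, $V$ has a set-sized symmetric extension $\calM$, with the same cofinalities, such that $\Spec(\calM)\res\Omega=S\res\Omega$.
\end{enumerate}
\end{mainthm}

The main theorem of \cite{krs} is the case of (1) in which $S$ contains all pairs. The necessity of the four rules is essentially known, and (S3) in particular is due to Ryan-Smith \cite{rs25}. What is new is their sufficiency.

Some global hypothesis is needed in (1). The class consisting of $\tup{\aleph_\omega,\aleph_\omega}$ and the pairs in (S1) is closed, but it is not a spectrum: by Pincus's theorem it would imply choice for well-ordered families, which makes all Hartogs numbers successors \cite{rs24}. Part (2) nevertheless realises each of its initial segments. We do not classify the entire spectra that fail to be ample. In particular, of the classes \eqref{eq:narrow} we recover only the initial segments.

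The difficulty lies in omitting pairs. Once we have added witnesses for the pairs in $S$, we have also added their unions, their power sets, their sets of infinite sequences, and all quotients of these. Our remedy is to attach a generic function $\theta\to\theta$, for some $\theta\in\Theta$, to every auxiliary object of the construction, and also to every countably infinite set of elements of the witnesses, taken modulo finite sets. A set whose elements depend on such objects then maps onto $\theta$. What remains is finitary, and can be computed using the four rules.

\subsection{Structure of the paper}
Section~\ref{s:prelim} collects the facts about forcing that we use. Section~\ref{s:zf} verifies the four rules in $\ZF$. In Section~\ref{s:set} we realise set-many pairs from an ample closed class without realising any pair outside it. Section~\ref{s:class} completes the proof of the Main Theorem and gives some applications, and Section~\ref{s:questions} lists some questions.

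\section{Preliminaries}\label{s:prelim}

Cardinals are initial ordinals, and we count $\omega$ as a limit cardinal. Classes of the ground model are definable with parameters. Our forcing conventions are those of \cite{krs}. Thus $q\leq p$ means that $q$ is stronger, a name is a set of pairs $\tup{p,\dot y}$, and a superscript $\bullet$ denotes the canonical name for a set or tuple of names. A forcing is $\theta$-closed if descending sequences of length less than $\theta$ have lower bounds. Statements about generic extensions of $V$ have their usual metamathematical reading.

\subsection{Symmetric extensions}
Let $\sG$ be a group of automorphisms of a forcing $\bbP$, and $\sF$ a filter of subgroups of $\sG$ closed under conjugation. The class $\HS$ consists of the names whose stabilisers lie in $\sF$, hereditarily. For generic $G$, the \emph{symmetric extension} $\HS^G$ is a transitive model of $\ZF$ between $V$ and $V[G]$ \cite[Lemma~15.51]{jech}. For $\pi\in\sG$, the Symmetry Lemma says that $p\forces\varphi(\ddx)$ is equivalent to $\pi p\forces\varphi(\pi\ddx)$ \cite[Lemma~14.37]{jech}. It has the following standard consequence. If $H\in\sF$, then a set definable in $\HS^G$ from parameters with $\HS$-names fixed by $H$ itself has an $\HS$-name fixed by $H$.

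\subsection{Easton products}
We need the following part of the proof of Easton's theorem; see \cite[Theorem~15.18 and Lemma~15.19]{jech}.

\begin{thm}\label{thm:easton}
Assume $\GCH$. Let $\tup{\theta_i}$ be a strictly increasing sequence of uncountable regular cardinals, of set or class length. Let $\bbQ_i$ be $\theta_i$-closed and of size $\theta_i$, and let $G$ be generic for the Easton product of the $\bbQ_i$. Then $V[G]$ satisfies $\ZFC$, with predicates for $V$ and $G$, and has the same cofinalities as $V$. If $\mu$ is regular, then every subset of $V$ of size $\mu$ in $V[G]$ is contained in a set of size $\mu$ in $V$.
\end{thm}

The last assertion holds because the product splits into a forcing of size at most $\mu$ and a $\mu^+$-closed forcing, and all new $\mu$-sequences from $V$ are added by the first factor.

\section{Verifying the four rules}\label{s:zf}

In this section we work in $\ZF$. The next lemma is an unpublished theorem of Peng, reported in \cite{rs25}. We supply a proof using Vop\v{e}nka's algebra of definable sets.

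\begin{lem}[Peng]\label{lem:peng}
Let $\chi<\theta$ be infinite cardinals. If $X\times\chi$ maps onto $\theta$, then so does $X$.
\end{lem}

\begin{proof}
Let $f\colon X\times\chi\to\theta$ be onto, and let $W\vDash\ZFC$ be the class of sets hereditarily definable from $f$ and ordinals. The subsets of $X$ definable from $f$ and ordinals form a Boolean algebra, which is isomorphic, by a map definable from $f$, to an algebra $\mathbb B\in W$. Put $R_\alpha=f[X\times\{\alpha\}]$. Then $\tup{R_\alpha\mid\alpha<\chi}\in W$, and the fibres of $f(\cdot,\alpha)$ give an antichain of $\mathbb B$ in $W$ indexed by $R_\alpha$.

If some $R_\alpha$ has order type $\theta$, we are done. Otherwise, in $W$ the cardinal $\theta$ is singular and is the supremum of the $\abs{R_\alpha}$. The Erd\H{o}s--Tarski theorem \cite{et} says, in $\ZFC$, that a Boolean algebra with antichains of all sizes below a singular cardinal has an antichain of that size. Applying it in $W$, we obtain a $\theta$-sequence of disjoint non-empty subsets of $X$.
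\end{proof}

\begin{prop}\label{prop:closed}
The spectrum is closed.
\end{prop}

\begin{proof}
The set $\chi$ witnesses (S1). Disjoint unions witness (S2), since whenever an infinite cardinal is the union of two sets, one of them has full size. This additivity goes back to Lindenbaum and Tarski; see \cite{rs25}.

For Ryan-Smith's rule (S3), let $X$ realise $\tup{\lambda,\kappa}$ and let $\mu=\cf(\chi)$. Take a surjection $f\colon X\to\mu$ and an increasing sequence $\tup{\chi_\xi\mid\xi<\mu}$ of non-zero ordinals cofinal in $\chi$. Put
\[
Y=\{\tup{x,\beta}\mid x\in X,\ \beta<\chi_{f(x)}\}.
\]
Both projections of $Y\subseteq X\times\chi$ are onto, so $\aleph^*(Y)=\max(\kappa,\chi^+)$ by Lemma~\ref{lem:peng}. Every ordinal below $\chi$ injects into $Y$. A well-orderable subset of $Y$ projects to a set $A\subseteq X$ of size less than $\lambda\leq\mu$. It is therefore contained in some $A\times\chi_\xi$, and has size less than $\chi$. Thus $\aleph(Y)=\chi$.

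Rule (S4) is folklore. Let $\aleph^*(X)=\omega$, and let $Y$ be the set of finite injective sequences from $X$. A countably infinite subset of $Y$ would yield one of $X$, so $\aleph(Y)=\omega$. The length function maps $Y$ onto $\omega$. By induction on $n$, every $f\colon X^n\to\omega$ is bounded: each section $f(\cdot,x)$ has a maximum, and these maxima are bounded as $x$ varies. So the range of an ordinal-valued function on $Y$ is a countable union of finite sets of ordinals, and is countable. Hence $\aleph^*(Y)=\omega_1$.
\end{proof}

\section{Realising set-many pairs without leaving the class}\label{s:set}

Let $V\vDash\ZFC+\GCH$, and let $S$ be closed and ample, as witnessed by $\Theta$. Enumerate $S$ as $\{\tup{\lambda_i,\kappa_i}\mid i\in\Ord\}$.

\begin{thm}\label{thm:set}
For every ordinal $\gamma$ there is a symmetric extension $\calM_\gamma$ of $V$, with the same cofinalities, such that:
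\begin{enumerate}
\item for each $i<\gamma$, some $X_i\in\calM_\gamma$ has $\aleph(X_i)=\lambda_i$ and $\aleph^*(X_i)=\kappa_i$; and
\item $\Spec(\calM_\gamma)\subseteq S$.
\end{enumerate}
\end{thm}

The proof takes up this section. As in \cite{krs}, and in the Jech--Sochor embedding before it, the elements of $X_i$ are sets of generic functions. The use of long Cohen sequences to make Dedekind-finite sets map onto large ordinals goes back to Monro \cite{monro}. Our counting of well-orderable pieces in the full generic extension develops the method of \cite{rs24}.

\subsection{The symmetric system}
Recursively, let $\rho_i=\max(\kappa_i,\sup_{k<i}\theta_k)$, and let $\theta_i$ be the least member of $\Theta$ greater than $\rho_i^+$. The $i$th \emph{block} is a forest $N_i$, disjoint from the other blocks, whose nodes have the following sorts.
\begin{enumerate}
\item There are $\theta_i$ many \emph{roots}.
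\item Each root has $\theta_i$ many children called \emph{points} and, for each $0<\alpha<\kappa_i$, another $\theta_i$ many children called \emph{$\alpha$-colourings}.
\item Each point has $\theta_i$ many children called \emph{leaves}.
\end{enumerate}
A \emph{token} of block $i$ is either a node of $N_i$ that is not a point, or the class $[s]$, modulo finite symmetric difference, of a countably infinite set $s$ of points of $N_i$. The \emph{cells} of block $i$, and their permitted values, are:
\begin{enumerate}
\item $\tup{t,\eta}$, where $t$ is a token and $\eta<\theta_i$, with values in $\theta_i$; and
\item $\tup{f,a}$, where $f$ is an $\alpha$-colouring and $a$ is a point with the same parent, with values in $\alpha$.
\end{enumerate}
Let $\bbQ_i$ consist of the functions assigning permitted values to fewer than $\theta_i$ cells of block $i$, ordered by reverse inclusion. It is $\theta_i$-closed and has size $\theta_i$.

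Fix $\gamma$, and let $\bbP$ be the Easton product of the $\bbQ_i$ for $i<\gamma$. We regard a condition as a single function on cells. Let $N=\bigcup_{i<\gamma}N_i$, and let $\sG$ be the group of all permutations of $N$ that respect blocks, sorts and parents. It acts on tokens and cells in the natural way, and on $\bbP$ by $\pi p(\pi c)=p(c)$.

A \emph{subforest} is a set $A\subseteq N$ in $V$ that is closed under parents. It is \emph{small} if $\abs{A\cap N_i}<\theta_i$ for all $i$. Its pointwise stabiliser is $\fix(A)$. A token is \emph{over} $A$ if it is a node of $A$, or is $[s]$ for some $s\subseteq A$. A cell $\tup{t,\eta}$ is over $A$ if $t$ is, and a cell $\tup{f,a}$ is over $A$ if $f,a\in A$. We write $p\res A$ for the restriction of $p$ to the cells over $A$, and say that $p$ is over $A$ if $p=p\res A$. We shall use the following facts freely.
\begin{enumerate}
\item[(F1)] A token or cell that is over both $A$ and $B$ is over $A\cap B$. Everything over $A$ is fixed by $\fix(A)$. Every condition is over a small subforest.
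\item[(F2)] Any injection of a small subforest into $N$ that respects blocks, sorts and parents extends to a member of $\sG$. If $C\subseteq A$ and $B$ are small subforests, then some $\pi\in\fix(C)$ moves $A\setminus C$ off $B$.
\end{enumerate}
Fact (F1) is immediate. For (F2), proceed level by level: at each step there are $\theta_i$ many unused nodes of the required sort with the required parent.

A \emph{support} is a subforest $D$ meeting finitely many blocks such that, for each $i$:
\begin{enumerate}
\item $\abs{D\cap N_i}\leq\rho_i$;
\item for some cardinal $\zeta<\lambda_i$, every root of $N_i$ has at most $\zeta$ points in $D$; and
\item for some $m<\omega$ and $\alpha<\kappa_i$, every root of $N_i$ has at most $m$ colourings in $D$, each a $\beta$-colouring for some $\beta\leq\alpha$.
\end{enumerate}
Supports are small, and are closed under finite unions, intersections and the action of $\sG$. So the groups $\fix(D)$ generate a normal filter $\sF$.

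Let $G$ be generic, $g=\bigcup G$, and $\calM_\gamma=\HS^G$. A condition belongs to $G$ exactly when it is contained in $g$. By Theorem~\ref{thm:easton}, the models $V\subseteq\calM_\gamma\subseteq V[G]$ have the same cardinals and cofinalities. \emph{We compute $\aleph$ and $\aleph^*$ in $\calM_\gamma$, and otherwise count and make choices in $V[G]$ unless we say that we work in $V$.} Supports and automorphisms always belong to $V$.

A support $D$ \emph{supports} a name in $\HS$ if $\fix(D)$ fixes that name. It supports $x\in\calM_\gamma$ if it supports some name for $x$.

For a leaf $t$ and a point $a$, define
\[
\dot g_t=\{\tup{p,\tup{\check\eta,\check\xi}^\bullet}\mid p(t,\eta)=\xi\}
\quad\text{and}\quad
\dot w_a=\{\dot g_t\mid t\text{ is a child of }a\}^\bullet.
\]
These names are in $\HS$, and $\pi\dot w_a=\dot w_{\pi a}$. By genericity the sets $w_a=\dot w_a^G$ are distinct. Let $z_i$ be the first root of $N_i$, and put
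\[
X_i=\{w_a\mid a\text{ is a point with parent }z_i\}.
\]
This set is supported by $\{z_i\}$.

\subsection{Supports}
The first two lemmas adapt the classical analysis of supports in Cohen's model; see \cite[Chapter~5]{jechac}.

\begin{lem}\label{lem:restrict}
Let $A$ be a subforest such that each $A\cap N_i$ is small or equal to $N_i$. If $p\forces\varphi$ and the names in $\varphi$ are fixed by $\fix(A)$, then $p\res A\forces\varphi$.
\end{lem}

\begin{proof}
Let $q\leq p\res A$, and let $p$ and $q$ be over the small subforest $B$. By (F2), applied block by block, there is $\pi\in\fix(A)$ with $\pi B\cap B\subseteq A$. Every cell in the domains of both $\pi p$ and $q$ is over $A$, so both agree with $p$ there. Hence $q\cup\pi p$ is an extension of $q$ forcing $\varphi$.
\end{proof}

\begin{lem}\label{lem:intersect}
If $D$ and $D'$ support $x$, then so does $C=D\cap D'$.
\end{lem}

\begin{proof}
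Let $\ddx$ and $\ddx'$ be names for $x$ supported by $D$ and $D'$, and put $A=D\cup D'$. By Lemma~\ref{lem:restrict}, some $p\in G$ over $A$ forces $\ddx=\ddx'$. We claim that if $\pi\in\fix(C)$, then every $r\leq p,\pi p$ has an extension forcing $\ddx=\pi\ddx$.

Let $r$ be over a small subforest $B\supseteq A\cup\pi A$, and take $\varepsilon\in\fix(C)$ with $\varepsilon A\cap B=C$. By (F2) there are $\sigma,\tau\in\sG$ with
\[
\sigma\res D=\varepsilon\res D,\quad \sigma\res D'=\mathrm{id},\qquad
\tau\res D=\pi\res D,\quad \tau\res D'=\varepsilon\res D'.
\]
The conditions $\sigma p$, $\varepsilon p$ and $\tau p$ are over $\varepsilon D\cup D'$, $\varepsilon D\cup\varepsilon D'$ and $\pi D\cup\varepsilon D'$ respectively. These subforests meet $B$ in $D'$, $C$ and $\pi D$, and the corresponding restrictions are $p\res D'$, $p\res C$ and $\pi(p\res D)$. All three are contained in $r$. The first two subforests meet in $\varepsilon D$, where $\sigma p$ and $\varepsilon p$ agree. The last two meet in $\varepsilon D'$, where $\varepsilon p$ and $\tau p$ agree. The first and last meet inside $B$, where both conditions are contained in $r$. By (F1), therefore, $r\cup\sigma p\cup\varepsilon p\cup\tau p$ is a condition. It forces
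\[
\ddx=\ddx'=\varepsilon\ddx=\varepsilon\ddx'=\pi\ddx,
\]
the four equalities coming from $p$, $\sigma p$, $\varepsilon p$ and $\tau p$. This proves the claim.

Consequently $(\pi\ddx)^G=x$ whenever $\pi\in\fix(C)$ and $\pi p\in G$. It follows that
\[
\{\tup{\pi q,\pi\dot y}\mid\pi\in\fix(C),\ q\leq p,\ \dot y\text{ appears in }\ddx,\ q\forces\dot y\in\ddx\}
\]
is a name for $x$ supported by $C$.
\end{proof}

\begin{lem}\label{lem:hartogs}
Let $X\in\calM_\gamma$. A cardinal $\chi$ is less than $\aleph(X)$ if and only if some $\chi$ many elements of $X$ have a common support. If all elements of $X$ have a common support, then $X$ is well-orderable in $\calM_\gamma$.
\end{lem}

\begin{proof}
A support of an injection $\chi\to X$ supports each of its values. Conversely, any sequence in $V$ of names supported by $D$ gives a name, supported by $D$, for the sequence of their interpretations. So the elements of $X$ supported by $D$ lie in a subset of $X$ that is well-orderable in $\calM_\gamma$.
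\end{proof}

Let $D$ be a support. A \emph{$D$-type} consists of a root $z\in D$ and a choice of a permitted value for each of the finitely many colourings $f\in D$ with parent $z$. A point $a\notin D$ has this type if its parent is $z$ and the chosen values are the $g(f,a)$.

\begin{lem}\label{lem:types}
For every sequence in $V$ of at most $\rho_i$ many $D$-types in block $i$, possibly with repetitions, there is an injective sequence in $V$ of points outside $D$ that have these types.
\end{lem}

\begin{proof}
Any condition can be extended to assign the required values at points that lie outside $D$ and occur in none of its cells $\tup{f,a}$. Now use genericity.
\end{proof}

\subsection{Wild blocks}
From now on, fix an infinite $X\in\calM_\gamma$ and a support $E$ of $X$. Our aim is to show that $\tup{\aleph(X),\aleph^*(X)}\in S$. Fix a set $\calN\subseteq\HS$ in $V$, closed under $\sG$, such that whenever $D$ supports some $x\in X$, a name in $\calN$ witnesses this. The names in $\HS$ of sufficiently bounded name rank will do.

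For a support $D\supseteq E$, let $T_i(D)$ be the set of tokens of block $i$ that are over $D$ but not over $E$. Then $\abs{T_i(D)}\leq\rho_i^+<\theta_i$ and $T_i(D\cap D')=T_i(D)\cap T_i(D')$. Moreover,
\[
T_i(D)=\emptyset\iff(D\setminus E)\cap N_i\text{ is a finite set of points.}
\]
This equivalence is the purpose of the tokens $[s]$. Call $x\in X$ \emph{wild at $i$} if $T_i(D)\neq\emptyset$ for every support $D\supseteq E$ of $x$. Let $Y_i$ be the set of such $x$. Each $x$ is wild at only finitely many $i$.

\begin{lem}\label{lem:wild}
The sequence $\tup{Y_i\mid i<\gamma}$ belongs to $\calM_\gamma$. So does a sequence that assigns a surjection $X\to\theta_i$ to each $i$ with $Y_i\neq\emptyset$. If $Y_i\neq\emptyset$ and $E\cap N_i=\emptyset$, then $\aleph(X)>\rho_i$.
\end{lem}

\begin{proof}
For $x\in X$, $i<\gamma$ and $\eta,\xi<\theta_i$, let $R(x,i,\eta,\xi)$ say that $x$ has a support $D\supseteq E$ with $g(t,\eta)=\xi$ for all $t\in T_i(D)$. Consider the name consisting of all $\tup{p,\tup{\ddx,\check\imath,\check\eta,\check\xi}^\bullet}$ such that $\ddx\in\calN$ has a support $D\supseteq E$ with $p(t,\eta)=\xi$ for all $t\in T_i(D)$. It is supported by $E$, and $R$ is the restriction of its interpretation to $X$. Hence $E$ supports $R$.

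If $x\notin Y_i$, then $R(x,i,\eta,\xi)$ holds vacuously for all $\eta$ and $\xi$. If $x\in Y_i$, then for each $\eta$ it holds for at most one $\xi$, since by Lemma~\ref{lem:intersect} any two of the relevant sets $T_i(D)$ meet. So the sets $Y_i$, and the partial functions $c_{i,\eta}\colon Y_i\to\theta_i$ given by $R$, are uniformly definable from $R$, $X$ and ground model parameters. In particular, $Y_i$ has a name $\dot Y_i$ supported by $E$.

Suppose that $x\in Y_i$. Take a name $\ddx$ for $x$ with support $D\supseteq E$, and a condition $p\in G$ over $D$ forcing $\ddx\in\dot Y_i$. Choose $\eta<\theta_i$ such that no cell $\tup{t,\eta}$ of block $i$ is in the domain of $p$. For $\xi<\theta_i$, extend $p$ to $p_\xi$ by giving the value $\xi$ to $\tup{t,\eta}$ for every $t\in T_i(D)$.

Let $Z\subseteq\theta_i$ be a set in $V$ of size at most $\rho_i$. Let $q\leq p$ be over a small subforest $B$. By (F2) there is in $V$ a sequence $\tup{\pi_\xi\mid\xi\in Z}$ from $\fix(E)$, moving only nodes of block $i$, such that the sets $\pi_\xi((D\setminus E)\cap N_i)$ are disjoint from each other and from $B$. Each $\pi_\xi p_\xi$ agrees with $p$ outside block $i$ and on the cells over $E$. Hence $q\cup\bigcup_{\xi\in Z}\pi_\xi p_\xi$ is a condition.

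By density, there is such a sequence with $\pi_\xi p_\xi\in G$ for all $\xi\in Z$. Then $x_\xi=(\pi_\xi\ddx)^G$ belongs to $Y_i$, and its support $\pi_\xi D$ witnesses that $c_{i,\eta}(x_\xi)=\xi$. As $Z$ was arbitrary, $c_{i,\eta}$ is onto $\theta_i$. For each $i$ with $Y_i\neq\emptyset$, take the least $\eta$ for which this is so and extend $c_{i,\eta}$ by $0$. This defines the required sequence of surjections.

Finally, suppose that $E\cap N_i=\emptyset$, and take $Z=\rho_i$. The subforests $\pi_\xi(D\cap N_i)$ then have no roots in common, so $\bigcup_{\xi<\rho_i}\pi_\xi D$ is a support. It supports the $\rho_i$ distinct elements $x_\xi$.
\end{proof}

Let $I=\{i\mid Y_i\neq\emptyset\}$. If $I\neq\emptyset$, put
\[
\delta=\sup_{i\in I}\theta_i,\qquad
\delta_0=\begin{cases}\omega&\text{if $I$ has a greatest element,}\\ \delta&\text{otherwise.}\end{cases}
\]
If $I=\emptyset$, put $\delta=1$.

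\begin{lem}\label{lem:delta}
Suppose that $I\neq\emptyset$. Then $\aleph(X)\geq\delta_0$ and $\aleph^*(X)\geq\delta^+$. Furthermore, $\tup{\chi,\max(\delta,\chi)^+}\in S$ for every cardinal $\chi\geq\delta_0$ with $\cf(\chi)\leq\delta$. In particular, $\tup{\delta_0,\delta^+}\in S$.
\end{lem}

\begin{proof}
If $I$ has a greatest element, then $\delta\in\Theta$. The assertions then follow from Lemma~\ref{lem:wild} and from (S3) applied to $\tup{\omega,\delta^+}$.

Suppose that $I$ has no greatest element. For cofinally many $i\in I$ we have $E\cap N_i=\emptyset$, and hence $\aleph(X)>\rho_i$. So $\aleph(X)\geq\delta$. If $\delta$ is singular, then the surjections of Lemma~\ref{lem:wild} combine to map $X\times\cf(\delta)$ onto $\delta$, and Lemma~\ref{lem:peng} applies. If $\delta$ is regular, then the partial function $x\mapsto\max\{\theta_i\mid x\in Y_i\}$ has range unbounded in $\delta$, and so of size $\delta$. Either way, $\aleph^*(X)\geq\delta^+$.

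Now let $\chi\geq\delta$. If $\cf(\chi)<\delta$, apply (S3) to $\tup{\omega,\theta_i^+}$, where $i\in I$ and $\theta_i\geq\cf(\chi)$. If $\cf(\chi)=\delta$, then $\delta$ is a regular limit of $\Theta$, so $\tup{\delta,\delta^+}\in S$, and we apply (S3) to this pair. In both cases $\tup{\chi,\chi^+}\in S$.
\end{proof}

\subsection{Orbits}
Call block $i$ \emph{low} if $i\leq k$ for some $k\in I$, and \emph{high} otherwise. Let $\low$ be the union of the low blocks. A \emph{low support} is a support contained in $\low$. Since $\theta_i^{\rho_i}=\theta_i$ in $V$, there are at most $\delta$ low supports $L$, and for each of them there are at most $\delta$ maps $\pi\res L$ with $\pi\in\sG$. A point is \emph{free} if it lies in a high block, is not in $E$, and has its parent in $E$.

\begin{lem}\label{lem:u}
For each $x\in X$ there is a unique finite set $u(x)$ of free points such that, for every support $D$ of $x$, we have $u(x)\subseteq D$ and $(D\cap\low)\cup E\cup u(x)$ supports $x$.
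\end{lem}

\begin{proof}
Start with a support of $x$ containing $E$. For each of the finitely many high blocks that it meets, intersect it with a support witnessing that $x$ is not wild there. By Lemma~\ref{lem:intersect}, the result is a support of $x$ of the form $L\cup E\cup u$, with $L$ a low support and $u$ a finite set of free points. Choose such a support with $\abs u$ least. If $D$ supports $x$, then so does $(D\cap L)\cup E\cup(D\cap u)$. Hence $u\subseteq D$, and $u$ is as required. Any two sets with the stated property contain each other.
\end{proof}

\begin{lem}\label{lem:indisc}
Let $D\supseteq E$ be a support, and let $u$ be a finite set of points outside $\low\cup D$ with parents in $D$. Suppose that $\ddx$ is fixed by $\fix(\low\cup D\cup u)$ and that $\dot Z$ is fixed by $\fix(\low\cup D)$. If $\pi\in\fix(\low\cup D)$ preserves the $D$-type of every member of $u$, then
\[
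\ddx^G\in\dot Z^G\iff(\pi\ddx)^G\in\dot Z^G.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:restrict}, some $p\in G$ over $\low\cup D\cup u$ decides $\ddx\in\dot Z$. Adding finitely many points creates no new tokens. So the only cells of $p$ that are not over $\low\cup D$ have the form $\tup{f,a}$, with $f\in D$ and $a\in u$. For these cells $g(f,\pi a)=g(f,a)$. Therefore $\pi p\in G$, and the Symmetry Lemma finishes the proof.
\end{proof}

Say that two elements of $X$ lie in the same \emph{orbit} if they belong to the same sets $\dot Z^G$, where $\dot Z$ ranges over all $\bbP$-names fixed by $\fix(\low\cup E)$.

Orbits have an explicit description. Let $x\in X$ and enumerate $u(x)$ as $\vec a=\tup{a_1,\dots,a_n}$. Let $\ddx$ be any name for $x$ with a support $L\cup E\cup u(x)$, where $L$ is low. Call an injective tuple $\vec b$ of free points a \emph{copy} of $\vec a$ if each $b_k$ has the $E$-type of $a_k$. For such a tuple put
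\[
F(\vec b)=(\pi\ddx)^G,\quad\text{where }\pi\in\fix(\low\cup E)\text{ and }\pi\vec a=\vec b.
\]
The value does not depend on the choice of $\pi$.

\begin{lem}\label{lem:orbit}
The range of $F$ is the orbit of $x$. The element $F(\vec b)$ is supported by $L\cup E\cup\{b_1,\dots,b_n\}$, and $u(F(\vec b))=\{b_1,\dots,b_n\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:indisc}, each $F(\vec b)$ belongs to $X$ and to the orbit of $x$. Let $p$ be the restriction of $g$ to the finitely many cells $\tup{f,a_k}$ with $f\in E$. The name
\[
\{\tup{\pi p,\pi\ddx}\mid\pi\in\fix(\low\cup E)\}
\]
is fixed by $\fix(\low\cup E)$, and its interpretation is the range of $F$. So this range contains the whole orbit.

The assertion about supports is clear, and gives $u(F(\vec b))\subseteq\{b_1,\dots,b_n\}$. Thus $\abs{u(y)}\leq\abs{u(x)}$ for all $y$ in the orbit. Exchanging the roles of $x$ and $y$ gives equality.
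\end{proof}

Let $J$ be the set of $i$ such that $N_i$ meets $u(x)$ for some $x\in X$. It is finite, since all these blocks meet $E$. If $I=J=\emptyset$, then $E$ supports every element of $X$. In that case $X$ is well-orderable, and its pair belongs to $S$ by (S1). We assume from now on that $I\cup J\neq\emptyset$.

Let $\tup{\lambda,\kappa}$ be the co-ordinatewise maximum of the pairs $\tup{\lambda_i,\kappa_i}$ for $i\in J$, together with $\tup{\delta_0,\delta^+}$ if $I\neq\emptyset$. By (S2) and Lemma~\ref{lem:delta}, $\tup{\lambda,\kappa}\in S$. Note that $\delta<\kappa$. Let $\nu$ be the number of orbits, which may be finite.

\begin{lem}\label{lem:bounds}
We have $\aleph(X)\geq\lambda$ and $\kappa\leq\aleph^*(X)\leq\max(\kappa,\nu^+)$.
\end{lem}

\begin{proof}
For the lower bounds, by Lemma~\ref{lem:delta} it suffices to consider $i\in J$. Use the notation above, with $x$ chosen so that $a_1\in N_i$. Let $E'=E\cup\{a_2,\dots,a_n\}$, and let $X'$ be the set of $w_b$ such that $b\notin E'$ has the $E$-type of $a_1$. By Lemma~\ref{lem:orbit}, the map $w_b\mapsto F(b,a_2,\dots,a_n)$ is an injection $X'\to X$. It belongs to $\calM_\gamma$, since, with $p$ as in the proof of that lemma, it has the name
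\[
\{\tup{\pi p,\tup{\pi\dot w_{a_1},\pi\ddx}^\bullet}\mid\pi\in\fix(L\cup E')\}.
\]
For each cardinal $\zeta<\lambda_i$, Lemma~\ref{lem:types} gives a set in $V$ of $\zeta$ many such points $b$. Together with their parent they form a support, so $\aleph(X')\geq\lambda_i$. For $0<\alpha<\kappa_i$, take an $\alpha$-colouring $f\notin E$ with the same parent as $a_1$. The function $w_b\mapsto g(f,b)$, on the points with that parent, is supported by $E\cup\{f\}$. It maps $X'$ onto $\alpha$, by Lemma~\ref{lem:types} applied to $E'\cup\{f\}$. So $\aleph^*(X')\geq\kappa_i$.

For the upper bound, let $\varphi\colon X\to\Ord$ have support $D\supseteq E$. By the definition of a support, there is a non-zero cardinal $\zeta<\kappa$ with the following property: at each root of $E$ in a block from $J$, the number of points in $D$ plus the number of $D$-types is at most $\zeta$.

Consider one orbit, and two copies $\vec b$ and $\vec c$ of $\vec a$. Suppose that for each $k$ either $b_k=c_k\in D$, or else $b_k$ and $c_k$ lie outside $D$ and have the same $D$-type. Some member of $\fix(\low\cup D)$ then sends $\vec b$ to $\vec c$. Applying Lemma~\ref{lem:indisc} to the fibres of $\varphi$ gives $\varphi(F(\vec b))=\varphi(F(\vec c))$. So $\varphi$ takes at most $\zeta^n$ values on this orbit. In total, $\varphi$ takes fewer than $\kappa$ values if $\nu$ is finite, and at most $\max(\zeta,\nu)$ values if $\nu$ is infinite.
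\end{proof}

\begin{lem}\label{lem:lindenbaum}
$\aleph^*(X)=\max(\kappa,\nu^+)$.
\end{lem}

\begin{proof}
It remains to map $X$ onto $\nu$ when $\nu\geq\kappa$. In $V$, enumerate all tuples $\tup{\ddx_\beta,L_\beta,u_\beta,p_\beta}$ such that $L_\beta$ is a low support, $u_\beta$ is a finite set of free points, $\ddx_\beta\in\calN$ is supported by $L_\beta\cup E\cup u_\beta$, and $p_\beta$ is a condition whose domain is the set of cells $\tup{f,a}$ with $f\in E$ and $a\in u_\beta$. Put
\[
A_\beta=\{\tup{\pi p_\beta,\pi\ddx_\beta}\mid\pi\in\fix(E)\}^G.
\]
The sequence of these sets is supported by $E$, and they cover $X$.

Suppose that $\pi,\pi'\in\fix(E)$ agree on $L_\beta$ and that $\pi p_\beta,\pi'p_\beta\in G$. Let $\sigma$ be the identity on $\low$ and $\pi'\pi^{-1}$ elsewhere. Then $\sigma\in\fix(\low\cup E)$ preserves $E$-types on $\pi u_\beta$, and $\sigma\pi\ddx_\beta=\pi'\ddx_\beta$. By Lemma~\ref{lem:indisc}, if $(\pi\ddx_\beta)^G$ lies in $X$, then $(\pi'\ddx_\beta)^G$ lies in the same orbit.

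There are at most $\delta$ possibilities for $\pi\res L_\beta$, so each $A_\beta$ meets at most $\delta$ orbits. Since $\nu$ is infinite and $\delta<\nu$, the function $x\mapsto\min\{\beta\mid x\in A_\beta\}$ takes at least $\nu$ values on $X$.
\end{proof}

\subsection{The Hartogs number}
We must still show that a limit Hartogs number occurs only when the rules call for it. A support \emph{reaches} an orbit if it supports some element of that orbit. A support $D\supseteq E$ is \emph{thin} if $D\setminus(\low\cup E)$ consists of free points in blocks from $J$, with a uniform finite bound on the number of them at each root. Thinness is a property in $V$, with parameters $E$, $\low$ and $J$.

For each root of $E$, fix in $V$ an enumeration of its colourings in $E$. The \emph{pattern} of a free point $a$ is the resulting finite sequence of values $g(f,a)$. Thus the $E$-type of $a$ is determined by its parent and its pattern. There are fewer than $\kappa_i$ patterns in block $i$. For $i\in J$, the \emph{$i$-shape} of $x\in X$ is $\tup{n,P}$, where $n=\abs{u(x)}$ and $P$ is the set of patterns of the points in $u(x)\cap N_i$. The number of $i$-shapes is less than
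\[
\kappa_i'=\max(\kappa_i,\omega_1),
\]
and $\tup{\lambda_i,\kappa_i'}\in S$ by (S4).

For each $i$-shape $s=\tup{n,P}$, Lemma~\ref{lem:types} provides a set $U_i(s)\in V$ consisting of $n$ free points of each $E$-type in block $i$ whose pattern lies in $P$. It has at most $n\abs P$ points at each root. Lemma~\ref{lem:orbit} now yields the following.
\begin{itemize}
\item[$(*)$] Let $J'\subseteq J$. Suppose that $x$ has $i$-shape $s_i$ for each $i\in J'$, and that $L\cup E\cup u(x)$ supports $x$, where $L$ is low. Then the orbit of $x$ is reached by any support that contains $L\cup E$, the sets $U_i(s_i)$ for $i\in J'$, and the sets $u(x)\cap N_i$ for $i\in J\setminus J'$.
\end{itemize}
Indeed, such a support contains a copy of an enumeration of $u(x)$.

\begin{lem}\label{lem:thin}
There is an infinite cardinal $\zeta<\max(\kappa,\omega_1)$ with the following property. If $\chi$ is regular, and either $\zeta<\chi\leq\nu$ or $\lambda<\chi<\aleph(X)$, then some thin support reaches at least $\chi$ orbits.
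\end{lem}

\begin{proof}
Let $\zeta<\max(\kappa,\omega_1)$ be an infinite bound on $\delta$ and on the numbers of $i$-shapes for $i\in J$.

Suppose that $\zeta<\chi\leq\nu$. From each orbit choose an element $x$, and a low $L$ such that $L\cup E\cup u(x)$ supports $x$. For $\chi$ many orbits, $L$ and the shapes $\tup{s_i\mid i\in J}$ are the same. By $(*)$, the thin support $L\cup E\cup\bigcup_{i\in J}U_i(s_i)$ reaches all of them.

Suppose instead that $\lambda<\chi<\aleph(X)$, and let $D\supseteq E$ support $\chi$ elements of $X$. In $V$, index the points of $D$ at each root of a block from $J$ injectively by ordinals below $\lambda$. If $D$ supports $x\in X$, then $u(x)\subseteq D$, so $x$ determines a finite set of indices. By Lemma~\ref{lem:orbit} it also follows that $D$ supports at most $\lambda$ elements of any one orbit. We can therefore find $\chi$ elements supported by $D$, lying in distinct orbits, that determine the same finite set $e$ of indices. By Lemma~\ref{lem:u} they are all supported by $(D\cap\low)\cup E$ together with the free points of $D$ that have an index in $e$. This support is thin.
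\end{proof}

\begin{lem}\label{lem:limit}
Suppose that $h=\aleph(X)$ is an uncountable limit cardinal, and that for every cardinal $\chi<h$ some thin support reaches at least $\chi$ orbits. Then $\tup{h,\max(\kappa,h^+)}\in S$.
\end{lem}

\begin{proof}
Let $\mu=\cf(h)$, and recall that $h\geq\lambda$. If $\mu\leq\delta$, then $I\neq\emptyset$, and Lemma~\ref{lem:delta} gives $\tup{h,\max(\delta,h)^+}\in S$. If $\lambda_i\leq\mu<\kappa_i'$ for some $i\in J$, then (S3) gives $\tup{h,\max(\kappa_i',h^+)}\in S$. In either case we finish by applying (S2) with $\tup{\lambda,\kappa}$.

Assume towards a contradiction that neither case holds. Then $\mu>\delta$, and $J$ is the disjoint union of
\[
J_0=\{i\in J\mid\mu<\lambda_i\}\quad\text{and}\quad J_1=\{i\in J\mid\kappa_i'\leq\mu\}.
\]
Choose an increasing sequence $\tup{\chi_\xi\mid\xi<\mu}$ of regular cardinals, cofinal in $h$, all greater than the number of $i$-shapes for each $i\in J_1$. For each $\xi$, choose a thin support $D_\xi$ and a set $W_\xi$ of $\chi_\xi$ elements that are supported by $D_\xi$ and lie in distinct orbits.

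By shrinking $W_\xi$ without changing its size, we may assume that its members share their $i$-shape for each $i\in J_1$. There are fewer than $\mu$ possibilities for these shapes and for $D_\xi\cap\low$. Since $\mu$ is regular, we may pass to a cofinal subsequence on which they have constant values $\tup{s_i\mid i\in J_1}$ and $L$.

By Theorem~\ref{thm:easton}, all the $D_\xi$ belong to a family $\calD\in V$ of at most $\mu$ thin supports. Put
\[
D=L\cup E\cup\bigcup_{i\in J_0}\Bigl(N_i\cap\bigcup\calD\Bigr)\cup\bigcup_{i\in J_1}U_i(s_i).
\]
This set is in $V$. In a block $i\in J_0$, it adds at most $\mu<\lambda_i$ points at each root of $E$. In a block from $J_1$, it adds a uniformly bounded finite number. So $D$ is a support. By $(*)$ it reaches the orbit of every member of every $W_\xi$. It therefore supports at least $h$ elements of $X$, contrary to Lemma~\ref{lem:hartogs}.
\end{proof}

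\begin{proof}[Proof of Theorem~\ref{thm:set}]
We prove (2) first. Keep the notation above, and let $h=\aleph(X)\geq\lambda$. Lemma~\ref{lem:lindenbaum} leaves two cases.

\emph{Case 1: $\nu<\kappa$ and $\aleph^*(X)=\kappa$.} If $h=\lambda$, the pair of $X$ is $\tup{\lambda,\kappa}\in S$. If $h$ is a successor, apply (S2) to $\tup{h,h}$ and $\tup{\lambda,\kappa}$. If $h>\lambda$ is a limit, then Lemma~\ref{lem:thin} verifies the hypothesis of Lemma~\ref{lem:limit}. In particular $h\leq\nu<\kappa$, and so that lemma gives $\tup{h,\kappa}\in S$.

\emph{Case 2: $\nu\geq\kappa$ and $\aleph^*(X)=\nu^+$.} By (S1) we may assume that $h\leq\nu$. If $\nu=\omega$, then $\tup{\omega,\omega}=\tup{\lambda,\kappa}\in S$, and the pair of $X$ is $\tup{\omega,\omega_1}$, which lies in $S$ by (S4). If $\nu>\omega$, then the cardinal $\zeta$ of Lemma~\ref{lem:thin} is less than $\nu$. For each regular $\chi$ with $\zeta<\chi\leq\nu$, some thin support reaches $\chi$ orbits, and so $\chi<h$. It follows that $\nu$ is singular and $h=\nu$. Lemma~\ref{lem:limit} now gives $\tup{\nu,\nu^+}\in S$.

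For (1), apply our analysis to $X=X_i$ and $E=\{z_i\}$. Each $w_a\in X_i$ is supported by $\{z_i,a\}$, so $I=\emptyset$. All points with parent $z_i$ have the same $E$-type, so $X_i$ is a single orbit by Lemma~\ref{lem:indisc}. This orbit is not a singleton, and hence $u(w_a)=\{a\}$ by Lemma~\ref{lem:orbit}. Thus $J=\{i\}$ and $\nu=1$, and Lemma~\ref{lem:bounds} gives $\aleph^*(X_i)=\kappa_i$ and $\aleph(X_i)\geq\lambda_i$. A support of $w_a$ must contain $a$, so no support supports $\lambda_i$ elements of $X_i$. Therefore $\aleph(X_i)=\lambda_i$.
\end{proof}

\section{Realising the whole class}\label{s:class}

The blocks of Section~\ref{s:set} do not depend on $\gamma$, so the models $\calM_\gamma$ can be arranged in a chain.

\begin{proof}[Proof of the Main Theorem]
The first assertion is Proposition~\ref{prop:closed}.

For (1), let $G$ be generic for the Easton product of all the $\bbQ_i$, and form $\calM_\gamma$ from the first $\gamma$ co-ordinates of $G$. A name that is hereditarily symmetric at one stage remains so at later stages, with the same supports. So the models $\calM_\gamma$ increase. Let $\calM=\bigcup_{\gamma\in\Ord}\calM_\gamma$.

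Fix an ordinal $\beta$. By Theorem~\ref{thm:easton}, Separation and Replacement hold in $V[G]$ with predicates for $V$ and $G$. Hence
\begin{equation}\label{eq:stable}
\calM\cap V_\beta^{V[G]}=V_\beta^{\calM_\gamma}\quad\text{for all sufficiently large }\gamma.
\end{equation}
Thus every subset of $\calM$ in $V[G]$ is contained in an element of $\calM$. Also, $\calM$ is transitive and closed under the G\"odel operations. These properties imply that $\calM\vDash\ZF$ \cite[Theorem~13.9]{jech}. Cofinalities are preserved because $V\subseteq\calM\subseteq V[G]$.

By \eqref{eq:stable}, the Hartogs and Lindenbaum numbers of any $X\in\calM$ are the same in $\calM$ as in all sufficiently late $\calM_\gamma$. Theorem~\ref{thm:set}(2) therefore gives $\Spec(\calM)\subseteq S$. The set $X_i$ is the same at every stage after $i$, so Theorem~\ref{thm:set}(1) gives $S\subseteq\Spec(\calM)$.

For (2), let $S'$ consist of $S\res\Omega$ and all pairs whose second co-ordinate is at least $\Omega$. In each rule, the second co-ordinate of the conclusion is at least that of every premise. So $S'$ is closed, and it is clearly ample. Apply Theorem~\ref{thm:set} to $S'$, with $\gamma$ so large that every pair in $S\res\Omega$ has been enumerated before stage $\gamma$.
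\end{proof}

We end with three applications. In each of them $V\vDash\ZFC+\GCH$, and an \emph{extension} is a model of $\ZF$ extending $V$ with the same ordinals and cofinalities. An extension has the same cardinals as $V$, and so agrees with $V$ about which classes are closed. The first application determines which single pairs can be deleted from the spectrum obtained in \cite{krs}.

\begin{cor}
There is an extension realising every pair except $\tup{\lambda,\kappa}$ if and only if either $\lambda=\kappa$ is a limit cardinal, or $\lambda=\omega$ and $\kappa>\omega_1$.
\end{cor}

\begin{proof}
The class of all other pairs is ample, so we need only decide when it is closed. It fails (S1) if $\lambda=\kappa$ is a successor, and it fails (S4) if $\tup{\lambda,\kappa}=\tup{\omega,\omega_1}$. If $\omega<\lambda<\kappa$, it fails (S2), because it contains $\tup{\omega,\kappa}$ and $\tup{\lambda,\lambda}$. In the remaining cases, any instance of a rule with conclusion $\tup{\lambda,\kappa}$ has that same pair among its premises.
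\end{proof}

\begin{cor}
For every class $K$ of limit cardinals, there is an extension in which a limit cardinal is a Lindenbaum number exactly when it belongs to $K$.
\end{cor}

\begin{proof}
The class of pairs whose second co-ordinate is a successor or belongs to $K$ is closed and ample.
\end{proof}

\begin{cor}
Let $d\colon\omega\to\omega$ satisfy $d(n)\leq n$ for all $n$. There is an extension in which, for $0<n<\omega$, the least Hartogs number of a set with Lindenbaum number $\aleph_n$ is $\aleph_{d(n)}$.
\end{cor}

\begin{proof}
Take the pairs $\tup{\aleph_m,\aleph_n}$ with $0<n<\omega$ and $d(n)\leq m\leq n$, together with all pairs whose second co-ordinate is at least $\aleph_\omega$. This class is closed and ample.
\end{proof}

\section{Open questions}\label{s:questions}

\begin{qn}
Which closed classes that are not ample are spectra?
\end{qn}

The classes \eqref{eq:narrow} give positive examples, and the introduction gives a negative one. By part (2) of the Main Theorem, over a model of $\GCH$ no obstruction can be detected in a bounded part of the class.

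\begin{qn}
Do the four rules still describe the possible initial segments of the spectrum if we prescribe that certain successor cardinals are singular?
\end{qn}

Proposition~\ref{prop:closed} applies to such models. Our construction does not, since it relies on an outer model of $\ZFC$ with the same cofinalities.

\begin{thebibliography}{9}

\bibitem{et}
P.~Erd\H{o}s and A.~Tarski, \emph{On families of mutually exclusive sets}, Ann. of Math. (2) \textbf{44} (1943), 315--329.

\bibitem{jechac}
T.~Jech, \emph{The Axiom of Choice}, Studies in Logic and the Foundations of Mathematics, vol.~75, North-Holland, 1973.

\bibitem{jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer Monographs in Mathematics, Springer, 2003.

\bibitem{krs}
A.~Karagila and C.~Ryan-Smith, \emph{Which pairs of cardinals can be Hartogs and Lindenbaum numbers of a set?}, Fund. Math. \textbf{267} (2024), 231--241.

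\bibitem{monro}
G.~P. Monro, \emph{Independence results concerning Dedekind-finite sets}, J. Austral. Math. Soc. \textbf{19} (1975), 35--46.

\bibitem{pelc}
A.~Pelc, \emph{On some weak forms of the axiom of choice in set theory}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{26} (1978), 585--589.

\bibitem{rs24}
C.~Ryan-Smith, \emph{The Hartogs--Lindenbaum spectrum of symmetric extensions}, Math. Log. Q. \textbf{70} (2024), 210--223.

\bibitem{rs25}
C.~Ryan-Smith, \emph{Eccentricity, extendable choice and descending distributive forcing}, preprint (2025), arXiv:2506.11607.

\end{thebibliography}

\end{document}
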